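# Computing the higher K-groups and regulators of a number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The groups $K_n(\mathcal O_F)$ of a number field $F$ generalize its class group and its unit group, and the Borel regulators generalize its classical regulator. They have been computed explicitly only in small degrees $n$ or for special fields.

We show that for every fixed $n$, the group $K_n(\mathcal O_F)$ can be computed deterministically in time polynomial in the discriminant of $F$. The field is arbitrary, the exponent does not depend on its degree, and no conjecture is assumed. For odd $n\ge3$ we also obtain explicit cycles representing a basis modulo torsion, and the Borel regulator to any prescribed precision.

The main step is a model of the classifying space of $\mathrm{GL}_r(\mathcal O_F)$ that has polynomially many simplices in each dimension and can be found by linear programming. The K-groups are extracted from it through a Postnikov system.

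## 1. Introduction

Computing the class group and the units of a number field is a basic task of algorithmic number theory. These two invariants begin an infinite sequence. If $\mathcal O_F$ is the ring of integers of $F$, then $K_0(\mathcal O_F)=\mathbb Z\oplus\mathrm{Cl}(F)$ and $K_1(\mathcal O_F)=\mathcal O_F^\times$. For $n\ge1$, Quillen's group $K_n(\mathcal O_F)$ is the $n$th homotopy group of a space $B\mathrm{GL}(\mathcal O_F)^+$. Here we give an algorithm for each of these groups.

**The problem.** The groups $K_n(\mathcal O_F)$ are finitely generated. For $m\ge2$, Borel [4] proved that $K_{2m-2}(\mathcal O_F)$ is finite and that $K_{2m-1}(\mathcal O_F)$, modulo torsion, embeds as a lattice in a real vector space. The covolume of this lattice is the *regulator* $R_m(F)$. Lichtenbaum conjectured that, up to sign and a power of 2, the leading coefficient of the Dedekind zeta function at $1-m$ equals

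$$
\frac{|K_{2m-2}(\mathcal O_F)|}{|K_{2m-1}(\mathcal O_F)_{\rm tors}|}\,R_m(F). \tag{1}
$$

Burns, de Jeu, Gangl, Rahm and Yasaki [6, §1.1] single out three tasks that remain difficult outside special cases: computing the order of $K_{2m-2}(\mathcal O_F)$, computing $R_m(F)$, and giving generators of $K_{2m-1}(\mathcal O_F)$ modulo torsion. In the last two, it is not enough to find independent elements. One must also know that they generate the whole lattice.

**Earlier results.** Let $d$ be the degree of $F$ and $\Delta$ its discriminant. The class group and the units can be computed deterministically in time $(2+\log|\Delta|)^{O(d)}|\Delta|^{3/4}$ [16, Theorem 5.5]. For $K_2$, Belabas and Gangl [3] developed Tate's method into an algorithm, and Groenewegen [12] bounded the primes needed for generators.

The paper [6] treats $K_3$ of imaginary quadratic fields, and it contains the first proven generators of an infinite $K_3$ of a number field modulo torsion. Choo, Mannan, Sánchez-García and Snaith [8] show how to evaluate the regulator map on a given cycle. They construct elements of $K_3$ of cyclotomic fields, but leave the index of the subgroup generated undetermined. For real abelian fields, the orders of the groups $K_{4k-2}(\mathcal O_F)$ can be obtained from zeta values; see [17].

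Another line of work bounds the torsion of $K_n(\mathcal O_F)$, away from small primes, by counting cells in a space on which $\mathrm{GL}_r(\mathcal O_F)$ acts. It was begun by Soulé [23] and continued in [2, 10, 9]. For totally real and CM fields, de la Torre Durán [9] recently obtained an exponent of $|\Delta|$ independent of $d$. These papers give size bounds rather than algorithms.

Computability with no time bound could presumably be extracted from reduction theory and Brown's algorithm for homotopy groups [5]. We know of no earlier algorithm with a polynomial bound for any $n\ge3$.

**New results.** A field is given by the multiplication table of a $\mathbb Z$-basis of $\mathcal O_F$.

**Theorem 1.1.** *For every fixed $n\ge1$, there is a deterministic algorithm that, given a number field $F$, expresses $K_n(\mathcal O_F)$ as a direct sum of cyclic groups. Its running time is bounded by a polynomial in $|\Delta|$ and the input length, and this polynomial depends only on $n$.*

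*For the generator of each cyclic summand, the algorithm also outputs a cycle in the bar complex of $\mathrm{GL}_{2n+5}(F)$ that represents its Hurewicz image in $H_n(\mathrm{GL}(F);\mathbb Z)$.*

For odd $n\ge3$, such a cycle determines the element modulo torsion, since it determines the value of the regulator map.

**Theorem 1.2.** *For every fixed $m\ge2$, there is a deterministic algorithm that, given $F$ and an integer $N$, computes $R_m(F)$ with error at most $2^{-N}$. Its running time is polynomial in $|\Delta|$, $N$ and the input length.*

Thus all three tasks, and the evaluation of (1), can be carried out for every number field in time polynomial in its discriminant. Moreover, for odd primes $p$ we have

$$K_{2m-2}(\mathcal O_F)\otimes\mathbb Z_p\cong H^2_{\text{ét}}(\mathcal O_F[1/p],\mathbb Z_p(m))$$

by [25, Theorem VI.8.2]. So one run of the algorithm determines these cohomology groups for all odd $p$ at once, without constructing any field $F(\mu_p)$.

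**Limitations.** The running time is polynomial in $|\Delta|$, not in $\log|\Delta|$, as is also the case for the class group algorithm quoted above in fixed degree. The exponent grows with $n$, and we do not claim that the algorithm is practical. It evaluates (1) for any given field, but it does not prove Lichtenbaum's conjecture.

## 2. An outline of the methods and of the algorithm

We write $\mathcal O=\mathcal O_F$.

**Short frames.** By homological stability, it suffices to work with $\mathrm{GL}_r(\mathcal O)$ for an $r$ depending only on $n$. This group acts on a cone of positive definite Hermitian forms. Ash [1] showed that the forms whose shortest lattice vectors span $F^r$ make up a contractible subspace, the *well-rounded retract*.

Its natural cells are unsuitable for us. The known bounds on their number are not polynomial when $d$ varies. They are also defined by exact equalities between numbers that may generate a field of degree $d!$.

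We therefore ask only that $F^r$ be spanned by vectors that are shortest *up to a factor $t>1$*. The resulting set of forms is still contractible. It is covered by open convex sets, one for each basis of $F^r$ made of lattice vectors, and we take the nerve of this cover. A simplex of fixed dimension in the nerve involves only boundedly many vectors, which keeps the count polynomial. Since every $t>1$ works, we can choose $t$ so that all necessary comparisons are settled by approximate computation.

Nerves of convex covers were used by Gelander [11] to bound the complexity of arithmetic quotients of a fixed symmetric space. For $r=1$, the vertices of our model are a variant of the reduced Arakelov divisors in Schoof [20].

**From homology to homotopy.** The finite model has the same homology as $B\mathrm{GL}(\mathcal O)^+$ in a range of degrees, but very different homotopy groups. We never perform the plus construction. Brown's method [5] builds a Postnikov system from homology computations alone, and when applied to our model it produces the Postnikov system of $B\mathrm{GL}(\mathcal O)^+$. We use the polynomial-time subroutines for this method due to Čadek, Krčál, Matoušek, Vokřínek and Wagner [7].

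**Outline of the algorithm.** Put $r=2n+5$.

1. List the lattices that contain $\mathcal O^r$ with small index, and the potentially short vectors in each of them (Section 4.2).
2. Solve a linear program for each tuple of at most $n+3$ bases formed from these vectors. Choose $t$ and assemble the $(n+2)$-skeleton $Y$ of the model (Section 4.3).
3. Build $n-1$ Postnikov stages from $Y$. Read off $K_n(\mathcal O)$ and its generators from the homology of a mapping cone (Section 5).
4. For the regulator, integrate an invariant differential form over the resulting cycles (Section 6.2).

## 3. Preliminaries

The integers $n$ and $r$ are fixed, and implied constants may depend on them. Put $D=2|\Delta|$. A quantity is *polynomial* if it is at most $D^{O(1)}$. Except in Sections 3.3 and 5, which involve no number field, *polynomial time* means time polynomial in $D$ and the input length.

Minkowski's discriminant bound gives $2^d\le D$. Hence **every quantity of order $2^{O(d)}$ is polynomial**; this is used throughout.

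We freely use standard polynomial-time routines [16, 21]: Hermite and Smith normal forms, linear programming, arithmetic with fractional ideals, and approximation of the complex embeddings of $F$.

### 3.1 Lattices and forms

A *lattice* is a finitely generated $\mathcal O$-submodule of $F^r$ that spans $F^r$. The standard basis of $F^r$ is $e_1,\dots,e_r$.

Let $\sigma$ range over all $d$ embeddings $F\to\mathbb C$. A *form* is a family $q=(q_\sigma)$ of Hermitian $r\times r$ matrices with $q_{\bar\sigma}=\overline{q_\sigma}$. The forms make up a real vector space $\mathcal H$ of dimension at most $r^2d$. Those with all $q_\sigma$ positive definite make up an open convex cone $\mathcal K$. For $x\in F^r$ put

$$
q(x)=\frac1d\sum_\sigma \sigma(x)^*q_\sigma\,\sigma(x),\qquad \det q=\prod_\sigma\det q_\sigma .
$$

The *eigenvalues* of $q$ are the $rd$ eigenvalues of the matrices $q_\sigma$. We write $q\le q'$ if every $q'_\sigma-q_\sigma$ is positive semidefinite.

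For a lattice $M$ and $q\in\mathcal K$, let
$$\mu_M(q)=\min\{q(x):0\ne x\in M\}.$$
This function is positive and concave on $\mathcal K$, and hence continuous.

**Lemma 3.1.** *Let $M\supseteq\mathcal O^r$ be a lattice with $[M:\mathcal O^r]=J$, and let $q\in\mathcal K$.*

*(a) We have $\mu_M(q)^{rd}\le r^{rd}D^r\det q/J^2$.*

*(b) If $q(e_j)\le T$ for all $j$, then the mean of the eigenvalues of $q$ is at most $T$, and $\det q\le T^{rd}$.*

*(c) If each $q_\sigma$ is a scalar matrix $w_\sigma\cdot1$, then $\mu_M(q)\ge (J^{-2}\prod_\sigma w_\sigma)^{1/d}$.*

*Proof.* As a $\mathbb Z$-lattice of rank $rd$, the module $M$ has Gram determinant $G=d^{-rd}|\Delta|^r\det q/J^2$. Minkowski's theorem gives $\mu_M(q)\le rd\,G^{1/rd}$, which implies (a).

For (b), note that $\sum_\sigma\operatorname{tr}q_\sigma=d\sum_jq(e_j)$, and apply the inequality of arithmetic and geometric means.

For (c), let $y$ be a nonzero coordinate of some $x\in M$. The fractional ideal $\mathcal O+y\mathcal O$ contains $\mathcal O$ with index at most $J$, so $|N_{F/\mathbb Q}(y)|\ge1/J$. Now apply the same inequality to $q(x)\ge\frac1d\sum_\sigma w_\sigma|\sigma(y)|^2$. ∎

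We need one further algorithm for lattices.

**Fact 3.2** (Micciancio and Voulgaris [19]). *Given a rational basis of a $\mathbb Z$-lattice of rank $k$ and a rational point, a closest lattice vector can be found deterministically in time $2^{O(k)}$ times a polynomial in the input length.*

### 3.2 K-theory

The space $B\mathrm{GL}(\mathcal O)^+$ is a connected H-space, and the map $B\mathrm{GL}(\mathcal O)\to B\mathrm{GL}(\mathcal O)^+$ induces an isomorphism on homology [25, Chapter IV]. In particular, $B\mathrm{GL}(\mathcal O)^+$ is *simple*: its fundamental group is abelian and acts trivially on all homotopy groups.

Since $\mathcal O$ has stable rank at most 2, van der Kallen's stability theorem [24] gives the following. The range is not the best possible.

**Fact 3.3.** *The map $H_j(\mathrm{GL}_r(\mathcal O);\mathbb Z)\to H_j(\mathrm{GL}(\mathcal O);\mathbb Z)$ is an isomorphism for $r\ge2j+3$.*

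For a group $G$, we use the homogeneous model of $BG$. Its $k$-simplices are the tuples $(g_0,\dots,g_k)$ of elements of $G$, modulo simultaneous left multiplication.

### 3.3 Polynomial-time homology

All chains and cochains are normalized. For an abelian group $\pi$ and $k\ge1$, let $E(\pi,k)$ be the simplicial set whose $j$-simplices are the $\pi$-valued $k$-cochains on the standard $j$-simplex. The coboundary defines a fibration $E(\pi,k)\to K(\pi,k+1)$ with fiber $K(\pi,k)$.

A cocycle $\kappa\in Z^{k+1}(P;\pi)$ on a simplicial set $P$ is the same as a simplicial map $P\to K(\pi,k+1)$. Let $P_\kappa\to P$ be the pullback of the fibration along it. A simplicial map $Y\to P_\kappa$ then amounts to a simplicial map $\varphi\colon Y\to P$ and a cochain $\lambda\in C^k(Y;\pi)$ with $\delta\lambda=\varphi^*\kappa$. See [18, §§23–24].

The *mapping cone* $C(\varphi)$ is the chain complex with

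$$
C(\varphi)_{j+1}=C_j(Y)\oplus C_{j+1}(P),\qquad \partial(y,w)=(-\partial y,\ \varphi_*y+\partial w).
$$

The spaces $P_\kappa$ are usually infinite. They are handled through the notion of *polynomial-time homology* [15, 7]. Such a structure on a chain complex $C$ provides, in any fixed range of degrees:

- a complex $C'$ of finitely generated free abelian groups whose boundary matrices are computable in polynomial time;
- polynomial-time chain maps $C\to C'$ and $C'\to C$ that are mutually inverse on homology.

It also includes chain homotopies, which we do not use directly. Finite simplicial sets have polynomial-time homology.

**Fact 3.4** ([7, Section 3]). *Fix $k\ge1$, and let $Y$ and $P$ have polynomial-time homology.*

*(a) If $\varphi\colon Y\to P$ is a simplicial map computable in polynomial time, then $C(\varphi)$ can be equipped with polynomial-time homology.*

*(b) Let $\pi$ be a finitely generated abelian group whose decomposition into cyclic groups is computable in polynomial time. If $\kappa\in Z^{k+1}(P;\pi)$ can be evaluated in polynomial time, then $P_\kappa$ can be equipped with polynomial-time homology.*

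## 4. A small classifying space

This section proves the following result.

**Proposition 4.1.** *Fix $r,k\ge1$. Given $F$, one can compute in polynomial time the $k$-skeleton of a simplicial set $B$, together with the restriction to it of a simplicial map $\iota\colon B\to B\mathrm{GL}_r(F)$, such that:*

*(i) $B$ is a classifying space of $\mathrm{GL}_r(\mathcal O)$, and $\iota$ is homotopic to the map induced by the inclusion of groups;*

*(ii) the image of each simplex is given in the form $(1,b_1,\dots,b_j)$, where all the matrices $\sigma(b_i)$ and $\sigma(b_i)^{-1}$ have polynomial norm.*

### 4.1 The complex of short frames

A *frame* in a lattice $M$ is an ordered $F$-basis of $F^r$ contained in $M$. It need not generate $M$ over $\mathcal O$. We identify a frame with the matrix in $\mathrm{GL}_r(F)$ having these columns.

For frames $b_0,\dots,b_j$ in $M$, let $S$ be the set of all their vectors, and define

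$$
\tau(M;b_0,\dots,b_j)=\inf_{q\in\mathcal K}\ \frac{\max_{x\in S}q(x)}{\mu_M(q)}\ \ge\ 1 .
$$

This number is unchanged when an element of $\mathrm{GL}_r(F)$ is applied to $M$ and to all the frames.

For $t>1$, let $\mathcal N_t(M)$ be the simplicial set whose $j$-simplices are the tuples $(b_0,\dots,b_j)$ with $\tau<t$. Faces omit a frame and degeneracies repeat one.

**Lemma 4.2 (Contractibility).** *For every lattice $M$ and every $t>1$, the simplicial set $\mathcal N_t(M)$ is contractible.*

*Proof.* For a frame $b$, put
$$U_b=\{q\in\mathcal K: q(x)<t\mu_M(q)\text{ for all }x\in b\}.$$
This set is open, and it is convex because $\mu_M$ is concave. The sets $U_{b_0},\dots,U_{b_j}$ intersect exactly when $\tau(M;b_0,\dots,b_j)<t$. By the nerve theorem [14, Corollary 4G.3], $\mathcal N_t(M)$ is homotopy equivalent to $U=\bigcup_bU_b$.

Let $V(q)$ be the $F$-span of the vectors of $M$ that attain $\mu_M(q)$. For $1\le i\le r$, put
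$$W_i=\{q\in\mathcal K:\mu_M(q)=1,\ \dim V(q)\ge i\}.$$
Rescaling shows that $W_1\simeq\mathcal K$ is contractible and that $U\cap W_1\simeq U$. Since $t>1$, we have $W_r\subseteq U$.

We claim that for $i<r$ there is a strong deformation retraction $h_u$, $0\le u\le1$, of $W_i$ onto $W_{i+1}$ with $h_u(q)\le q$. Such a deformation preserves $U\cap W_i$, since it keeps the minimum equal to 1 and lengthens no vector. So the claim implies that both $W_1$ and $U\cap W_1$ deformation retract onto $W_r$, which proves the lemma.

The deformation is due to Ash [1]. We recall it in order to check the inequality. Let $q\in W_i\setminus W_{i+1}$ and $V=V(q)$. At each $\sigma$, split $\mathbb C^r$ into the span of $\sigma(V)$ and its $q_\sigma$-orthogonal complement. This gives $q=q'+q''$, where $q''$ vanishes on $V$ and is positive on $F^r\setminus V$. For $0<s\le1$ let $q_s=q'+sq''\in\mathcal K$, and put

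$$
s(q)=\max_{x\in M\setminus V}\frac{1-q'(x)}{q''(x)} .
$$

Each ratio is less than 1. As $s\to0$ we have $\det q_s\to0$, so by Minkowski's theorem some nonzero $x\in M$ has $q_s(x)<1$. This $x$ lies outside $V$, and its ratio is positive. A ratio is at least $s_0>0$ only if $q_{s_0}(x)\le1$, which leaves finitely many $x$, locally uniformly in $q$. So the maximum is attained and lies in $(0,1)$.

The minimal vectors of a form close to $q$ are among those of $q$. Hence $V(q)$ is locally constant on $W_i\setminus W_{i+1}$, and $s(q)$ is continuous there. We have $q_s\in W_i$ for $s(q)\le s\le1$, and $q_{s(q)}\in W_{i+1}$. Define $h_u(q)=q_{1-u(1-s(q))}$, and let $h_u$ be the identity on $W_{i+1}$. Then

$$
s(q)\,q\le h_u(q)\le q \qquad (q\in W_i\setminus W_{i+1}). \tag{2}
$$

It remains to check continuity at a point $p\in W_{i+1}$. Let $q\to p$ along a sequence in $W_i\setminus W_{i+1}$. Eventually $V(q)$ is spanned by minimal vectors of $p$, so we may assume that it is a fixed space $V$. Some minimal vector $x$ of $p$ lies outside $V$, and the ratio belonging to $x$ tends to 1. Hence $s(q)\to1$, and (2) gives $h_u(q)\to p$ uniformly in $u$. ∎

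Let $\mathcal Y_t$ be the simplicial set of $\mathrm{GL}_r(F)$-orbits of tuples $(M;b_0,\dots,b_j)$ with $\tau<t$. Every orbit has a unique representative with $b_0=1$, and in this representative $M\supseteq\mathcal O^r$. We always use it.

The set $\mathcal Y_t$ is the disjoint union of the quotients $\mathcal N_t(M)/\mathrm{Aut}(M)$ over the isomorphism classes of lattices. These quotients are connected by Lemma 4.2.

The identity form and Lemma 3.1(c) show that $\tau(\mathcal O^r;1)=1$. So $(\mathcal O^r;1)$ is a vertex, and its component is

$$
B_t=\mathcal N_t(\mathcal O^r)/\mathrm{GL}_r(\mathcal O).
$$

The group acts freely on frames, so $B_t$ is a classifying space of $\mathrm{GL}_r(\mathcal O)$. Forgetting $M$ defines $\iota\colon B_t\to B\mathrm{GL}_r(F)$. This map lifts to an equivariant map of the contractible universal covers, which gives Proposition 4.1(i) for every $t>1$.

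From now on, $1<t<2$.

### 4.2 Listing the lattices and the short vectors

Put $I=(2r)^{rd}D^r$, and let $\mathcal M$ be the set of lattices $M\supseteq\mathcal O^r$ with $[M:\mathcal O^r]\le I$.

**Lemma 4.3.** *If $(M;1,b_1,\dots,b_j)$ is a simplex of $\mathcal Y_t$, then $M\in\mathcal M$. The set $\mathcal M$ has polynomial size and can be listed in polynomial time.*

*Proof.* There is a $q\in\mathcal K$ with $\mu_M(q)=1$ and $q(e_i)\le2$ for all $i$. Parts (a) and (b) of Lemma 3.1 give $[M:\mathcal O^r]^2\le I$.

Dualizing identifies the superlattices of $\mathcal O^r$ with its sublattices and preserves the index. The classical formula for the latter [22] gives
$$\sum_{M\supseteq\mathcal O^r}[M:\mathcal O^r]^{-s}=\prod_{i=0}^{r-1}\zeta_F(s-i).$$
Taking $s=r+1$, we obtain $|\mathcal M|\le I^{r+1}\zeta(2)^{rd}$.

To list $\mathcal M$, first find all prime ideals $\mathfrak p$ of norm at most $I$. This is possible because a rational prime $p$ can be decomposed deterministically in time polynomial in $p$ and the input length [16].

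Every member of $\mathcal M$ is reached from $\mathcal O^r$ by steps $M\subset M+\mathcal Ox$, where $x$ runs through representatives of $\mathfrak p^{-1}M/M$. That group has at most $I^r$ elements. A breadth-first search within $\mathcal M$, with duplicates detected by Hermite normal forms, therefore takes polynomial time. ∎

Put $T=3\lceil I^{2/d}\rceil$, so that $T^d$ is polynomial. For $M\in\mathcal M$, define

$$
\mathcal R(M)=\{q\in\mathcal K:\ \mu_M(q)\ge1,\ \ q(e_i)\le T\text{ for all }i\}.
$$

This set is convex. By Lemma 3.1(c), it contains $T$ times the identity form.

**Lemma 4.4 (Short vectors).** *For $M\in\mathcal M$, the set $\mathcal R(M)$ is compact. One can compute in polynomial time a set $\mathcal S(M)\subseteq M\setminus\{0\}$ of polynomial size such that:*

*(a) $\mathcal S(M)$ contains every $e_i$, and every nonzero $x\in M$ with $q(x)\le3$ for some $q\in\mathcal R(M)$;*

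*(b) $\|\sigma(x)\|$ is polynomial for all $x\in\mathcal S(M)$ and all $\sigma$.*

*Proof.* Let $L$ be the least integer with $4^L\ge(r(1+T))^{rd}D^r$. Then $2^L$ is polynomial.

Let $q\in\mathcal R(M)$. By Lemma 3.1(a), the product of all its eigenvalues $\theta$ is at least $r^{-rd}D^{-r}$. By Lemma 3.1(b), the product of those exceeding 1 is at most $\prod(1+\theta)\le(1+T)^{rd}$. Hence

$$
\prod_{\theta\le1}\theta\ \ge\ 4^{-L}. \tag{3}
$$

All eigenvalues thus lie in $[4^{-L},rdT]$, and compactness follows.

Let $A$ be the set of families $a=(a_\sigma)$ of nonnegative integers with $a_{\bar\sigma}=a_\sigma$ and $\sum_\sigma a_\sigma\le L+d$. Its size is at most $\binom{L+2d}{d}\le2^{L+2d}$, which is polynomial. For $a\in A$, let $q^a$ be the form with $q^a_\sigma=4^{-a_\sigma}\cdot1$.

Given $q\in\mathcal R(M)$, choose each $a_\sigma\ge0$ minimal subject to $q_\sigma\ge4^{-a_\sigma}\cdot1$. By (3) we have $a\in A$, and $q\ge q^a$. Also $q^a(e_i)\le1$. So for (a) it suffices to list, for each $a\in A$, all $x\in M$ with $q^a(x)\le3$.

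Fix $a\in A$. By Lemma 3.1(c),
$$\mu_M(q^a)\ge\rho^2,\qquad\text{where }\rho=(2^{L+d}I)^{-1/d}.$$
Embed $(M,q^a)$ isometrically in $\mathbb R^{rd}$ and round a basis to polynomially many bits. This gives a rational lattice whose squared norm $\tilde q$ satisfies $\frac12q^a(x)\le\tilde q(x)\le2q^a(x)$ on $M$. We list all $x$ with $\tilde q(x)\le6$.

Let $\nu=\lceil7/\rho\rceil$. Nonzero vectors of $\nu M$ have $\tilde q$-length at least $7/\sqrt2$, which exceeds $2\sqrt6$. Hence each coset of $\nu M$ in $M$ contains at most one vector with $\tilde q(x)\le6$, and that vector is the shortest in its coset. There are $\nu^{rd}\le(8/\rho)^{rd}$ cosets, a polynomial number. Fact 3.2 finds the shortest vector of each in polynomial time, since $2^{O(rd)}$ is polynomial.

Let $\mathcal S(M)$ consist of the nonzero vectors listed for all $a\in A$. Each has $q^a(x)\le12$ for some $a$, so $\|\sigma(x)\|^2\le12d\cdot4^{L+d}$. This proves (b). ∎

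The next lemma replaces the infinitely many conditions in $\mu_M(q)\ge1$, and also positive definiteness, by finitely many linear inequalities.

**Lemma 4.5.** *Let $M\in\mathcal M$. If $q\in\mathcal H$ satisfies $q(x)\ge1$ for all $x\in\mathcal S(M)$ and $q(e_i)\le T$ for all $i$, then $q\in\mathcal R(M)$.*

*Proof.* Suppose not, and join a point of $\mathcal R(M)$ to $q$ by a segment. The stated linear inequalities hold along the whole segment. By compactness, the segment has a last point $p$ in $\mathcal R(M)$.

A point $p'$ slightly beyond $p$ satisfies $p'\ge p/2$, so it is positive definite. Let $0\ne x\in M$. If $p(x)\le3$, then $x\in\mathcal S(M)$, and so $p'(x)\ge1$. If $p(x)>3$, then $p'(x)>3/2$. Thus $p'\in\mathcal R(M)$, a contradiction. ∎

### 4.3 Deciding which tuples are simplices

A *candidate* is a tuple $(M;1,b_1,\dots,b_j)$ with $j\le k$ and $M\in\mathcal M$, in which all frames consist of vectors of $\mathcal S(M)$. Since $r$ and $k$ are fixed, there are polynomially many candidates, and we can list them.

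Every simplex of $\mathcal Y_t$ of dimension at most $k$ is a candidate. Indeed, a form witnessing $\tau<t$, scaled to have minimum 1, lies in $\mathcal R(M)$ and takes values below 2 on all the vectors involved.

**Lemma 4.6 (Approximating $\tau$).** *Given a candidate and a rational $\eta\in(0,\frac1{10}]$, one can compute a rational number $\tilde\tau$ with*
$$|\tilde\tau-\min(\tau,2)|\le7\eta .$$
*The time is polynomial in $D$, the input length and the bit size of $\eta$.*

*Proof.* Let $S\subseteq\mathcal S(M)$ be the set of vectors of the candidate; it includes all the $e_i$. As coordinates on $\mathcal H$, use the real and imaginary parts of the independent matrix entries. Let $\Pi$ be the box in which all coordinates have absolute value at most $2d$. It contains every $q\in\mathcal K$ with $q(e_i)\le2$ for all $i$.

For each $x\in\mathcal S(M)$, compute a rational linear functional $\ell_x$ with $|\ell_x(q)-q(x)|\le\eta$ on $\Pi$. Solve the linear program

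$$
\text{minimize } s\quad\text{subject to}\quad q\in\Pi,\quad \ell_x(q)\ge1-\eta\ \ (x\in\mathcal S(M)),\quad \ell_x(q)\le s\ \ (x\in S).
$$

Let $s^*$ be its value, with $s^*=\infty$ if it is infeasible. Put $\tilde\tau=\min(s^*,2)$.

Suppose that $\tau<2$. Forms with minimum 1 that nearly attain $\tau$ lie in $\Pi$ and are feasible. Hence $s^*\le\tau+\eta$.

Conversely, suppose that $s^*<2$, and let $q$ be optimal. The form $q/(1-2\eta)$ is at least 1 on $\mathcal S(M)$. On $S$ it is at most $(s^*+\eta)/(1-2\eta)$, which is less than $3\le T$. By Lemma 4.5, it belongs to $\mathcal R(M)$. Therefore
$$\tau\le\frac{s^*+\eta}{1-2\eta}\le s^*+7\eta .$$
The two estimates together give the claim. ∎

*Proof of Proposition 4.1.* Let $C$ be the number of candidates. Apply Lemma 4.6 to all of them with $\eta=1/(20(C+1))$.

The resulting values divide $[1,2]$ into at most $C+1$ intervals. Let $t$ be the midpoint of a longest one. Its distance from every $\tilde\tau$ is at least $1/(2(C+1))$, which exceeds $7\eta$. So for each candidate, $\tau<t$ holds if and only if $\tilde\tau<t$.

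We now have the exact list of simplices of $\mathcal Y_t$ up to dimension $k$. Their faces are found by omitting a frame. When the first frame is omitted, we also multiply everything by $b_1^{-1}$. We keep the component $B=B_t$ of the vertex $(\mathcal O^r;1)$.

Part (i) was proved in Section 4.1. The bound on $\sigma(b_i)$ in (ii) is Lemma 4.4(b). The value of $\tau$ does not depend on the order of the frames, so $(b_i^{-1}M;1,b_i^{-1})$ is also a simplex of $\mathcal Y_t$. The same bound therefore applies to $\sigma(b_i)^{-1}$. ∎

## 5. Homotopy groups from a homological approximation

The algorithm of [7] computes the homotopy groups of a simply connected space, and its authors note that it also works for simple spaces. Our input is not simple. We need the following variant, in which the simple space is never presented to the algorithm. The construction is the one in [5, 7]; what has to be checked is that it gives the right answer in this setting.

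**Proposition 5.1.** *Fix $n\ge1$. There is a polynomial-time algorithm with the following property. Its input is a finite simplicial set $Y$. Suppose that $f\colon Y\to X$ is a map to a connected simple space that induces isomorphisms on integral homology in degrees at most $n+1$.*

*Then the algorithm expresses $\pi_n(X)$ as a direct sum of cyclic groups. For each generator, it returns an $n$-cycle $z$ of $Y$ such that $f_*[z]$ is the Hurewicz image of that generator.*

*Proof.* Using the singular simplicial set and a mapping cylinder, we may assume that $X$ is a simplicial set containing $Y$. Then $H_j(X,Y)=0$ for $j\le n+1$.

For $k=0,\dots,n-1$, we construct a simplicial set $P_k$ with polynomial-time homology and a polynomial-time simplicial map $\varphi_k\colon Y\to P_k$. We maintain the following condition.

> $(*_k)$ The map $\varphi_k$ extends to a simplicial map $\psi_k\colon X\to P_k$ that induces isomorphisms on $\pi_j$ for $j\le k$, and $\pi_j(P_k)=0$ for $j>k$.

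The maps $\psi_k$ occur only in the proof. We start with $P_0$ a point. Now let $1\le k\le n$ and assume $(*_{k-1})$. Abbreviate $\varphi=\varphi_{k-1}$, $\psi=\psi_{k-1}$ and $P=P_{k-1}$.

*Finding the homotopy group.* The quotient $C(\psi)/C(\varphi)$ is the relative chain complex of $(X,Y)$, shifted up by one degree. Its homology vanishes in degrees at most $n+2$. This has two consequences:

1. The map $H_{k+1}(C(\varphi))\to H_{k+1}(C(\psi))$ is an isomorphism.
2. Every $(k+1)$-cocycle on $C(\varphi)$, with any coefficients, extends to a cocycle on $C(\psi)$.

Regard $\psi$ as an inclusion. The pair $(P,X)$ is $k$-connected, and the boundary map $\pi_{k+1}(P,X)\to\pi_k(X)$ is an isomorphism. Since $X$ is simple, $\pi_1(X)$ acts trivially on these groups. The relative Hurewicz theorem [14, Theorem 4.37] now gives

$$
\pi:=H_{k+1}(C(\varphi))\ \cong\ H_{k+1}(C(\psi))\ \cong\ \pi_k(X). \tag{4}
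$$

By Fact 3.4(a), we can replace $C(\varphi)$ by an explicit complex $C'$ of polynomial size. Smith normal forms give a cyclic decomposition of $\pi$ and generating cycles, which we transfer back to $C(\varphi)$.

The Hurewicz maps commute with boundary maps. Hence, if a cycle $(y,w)$ represents an element of (4), then $y$ represents its Hurewicz image in $H_k(X)$, up to a fixed sign. For $k=n$ this is the required output.

*Building the next stage.* Let $k<n$. The cycles form a direct summand of $C'_{k+1}$. So we can compute a homomorphism $C'_{k+1}\to\pi$ that sends each cycle to its homology class. Composing it with $C(\varphi)\to C'$ gives a $\pi$-valued cocycle that can be evaluated in polynomial time.

Write this cocycle as $(y,w)\mapsto\lambda(y)+\kappa(w)$. The cocycle condition says that $\delta\kappa=0$ and $\delta\lambda=\varphi^*\kappa$. Put
$$P_k=P_\kappa,\qquad \varphi_k=(\varphi,\lambda).$$
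By Fact 3.4(b), $P_k$ has polynomial-time homology.

By consequence 2 above, $\lambda$ extends to a cochain $\lambda'$ on $X$ with $\delta\lambda'=\psi^*\kappa$. Then $\psi_k=(\psi,\lambda')$ extends $\varphi_k$.

As a map over $P$, it sends the homotopy fiber of $\psi$ to the fiber $K(\pi,k)$ of $P_k\to P$. On $\pi_k$, this map of fibers is, up to sign, the relative Hurewicz map followed by evaluation of the cocycle $(\lambda',\kappa)$. By (4) and the choice of the cocycle, it is an isomorphism. The exact homotopy sequences now give $(*_k)$.

There are only $n$ rounds, so the total time is polynomial. ∎

## 6. The main algorithm

### 6.1 The groups and their generators

*Proof of Theorem 1.1.* Let $r=2n+5$. By Proposition 4.1, we can compute the $(n+2)$-skeleton $Y$ of $B$ in polynomial time. Consider the composition

$$
f\colon\ Y\subseteq B\simeq B\mathrm{GL}_r(\mathcal O)\longrightarrow B\mathrm{GL}(\mathcal O)\longrightarrow B\mathrm{GL}(\mathcal O)^+ .
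$$

Each of the three maps induces isomorphisms on homology in degrees at most $n+1$. For the first this holds because $Y$ is the $(n+2)$-skeleton. For the second it is Fact 3.3, and for the third it is a property of the plus construction.

The target is simple. Proposition 5.1 therefore computes $K_n(\mathcal O)$, together with a cycle $z$ of $Y$ for each generator. By Proposition 4.1(i), the cycle $\iota_*z$ represents the Hurewicz image of that generator in $H_n(\mathrm{GL}(F);\mathbb Z)$. ∎

### 6.2 The regulator

Let $n=2m-1\ge3$. For $g_0,\dots,g_n\in\mathrm{GL}_r(\mathbb C)$ and a point $u$ of the standard $n$-simplex, put $H(u)=\sum_ju_jg_jg_j^*$. Define

$$
\beta(g_0,\dots,g_n)=\int \operatorname{tr}\big((H^{-1}\,dH)^{n}\big),
$$

where the integral is over the simplex. This is a normalized homogeneous cocycle, and it is compatible with increasing $r$.

By Hamida's formula [13] (see also [8]), an explicit constant multiple of $\beta$ represents the Borel class. The constant depends on the chosen normalization. In all the usual ones it is a product of a rational number and powers of $\pi$ and $i$.

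Let $z_1,\dots,z_h$ be the cycles of $Y$ found above for the infinite cyclic summands of $K_n(\mathcal O)$. By Borel's theorem [4], $h$ is the number of complex places of $F$ if $m$ is even, and the number of all infinite places if $m$ is odd. Choose one embedding $\sigma_i$ for each of these places. Up to an explicit normalizing factor,

$$
R_m(F)=\big|\det\big(\beta(\sigma_i(\iota_*z_j))\big)_{i,j=1}^h\big| . \tag{5}
$$

No unknown index enters (5), because the $z_j$ come from a basis of the whole group modulo torsion.

*Proof of Theorem 1.2.* We first evaluate $\beta$ on the image of a single simplex of $Y$ under an embedding $\sigma$, with error $2^{-N'}$.

By Proposition 4.1(ii), there is a polynomial integer $\Lambda$ such that the eigenvalues of all the matrices $g_jg_j^*$ lie in $[\Lambda^{-1},\Lambda]$. The same then holds for every $H(u)$.

Subdivide the standard simplex into rational simplices of $\ell_1$-diameter at most $1/(2\Lambda^2)$. Since $n$ is fixed, polynomially many pieces suffice. On a piece with a vertex $u_0$, put $H_0=H(u_0)$. Then $\|H_0^{-1}(H-H_0)\|\le\frac12$ on that piece, and

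$$
H^{-1}=\sum_{k\ge0}\big(-H_0^{-1}(H-H_0)\big)^kH_0^{-1}.
$$

Truncate the series after $O(N'+\log D)$ terms. Replace the entries of $H_0^{-1}$ and of the $g_jg_j^*$ by Gaussian rationals with $O(N'+\log D)$ bits. All matrices involved have polynomial norm, so with suitable constants these changes alter the integral by at most $2^{-N'}$ in total.

The new integrand is a polynomial of degree $O(N'+\log D)$ in a fixed number of variables. It can be integrated exactly over each piece in time polynomial in $N'$ and $D$.

The cycles $z_j$ were computed in polynomial time. So they have polynomially many terms, with coefficients of polynomial bit size. The entries of the matrix in (5) thus have polynomially many bits before the binary point, and the order $h$ of the matrix is at most $d$. Taking $N'$ equal to $N$ plus a sufficiently large polynomial in $D$ and the input length, we obtain $R_m(F)$ with error at most $2^{-N}$. ∎

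## References

1. A. Ash. Small-dimensional classifying spaces for arithmetic subgroups of general linear groups. *Duke Math. J.* 51 (1984), 459–468.
2. E. Bayer-Fluckiger, V. Emery and J. Houriet. Hermitian lattices and bounds in K-theory of algebraic integers. arXiv:1406.5953.
3. K. Belabas and H. Gangl. Generators and relations for $K_2\mathcal O_F$. *K-Theory* 31 (2004), 195–231.
4. A. Borel. Stable real cohomology of arithmetic groups. *Ann. Sci. École Norm. Sup.* 7 (1974), 235–272; and Cohomologie de $\mathrm{SL}_n$ et valeurs de fonctions zêta aux points entiers. *Ann. Scuola Norm. Sup. Pisa* 4 (1977), 613–636.
5. E. H. Brown. Finite computability of Postnikov complexes. *Ann. of Math.* 65 (1957), 1–20.
6. D. Burns, R. de Jeu, H. Gangl, A. D. Rahm and D. Yasaki. Hyperbolic tessellations and generators of $K_3$ for imaginary quadratic fields. arXiv:1909.09091.
7. M. Čadek, M. Krčál, J. Matoušek, L. Vokřínek and U. Wagner. Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension. *SIAM J. Comput.* 43 (2014), 1728–1780. arXiv:1211.3093.
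8. Z. Choo, W. Mannan, R. J. Sánchez-García and V. P. Snaith. Computing Borel's regulator. arXiv:0908.3765.
9. A. de la Torre Durán. Perfect forms and torsion bounds in algebraic K-theory over totally real and CM fields. arXiv:2611.06300.
10. V. Emery. On the torsion part in the K-theory of imaginary quadratic fields. arXiv:1504.01912.
11. T. Gelander. Homotopy type and volume of locally symmetric manifolds. *Duke Math. J.* 124 (2004), 459–515.
12. R. P. Groenewegen. Bounds for computing the tame kernel. *Math. Comp.* 73 (2004), 1443–1458.
13. N. Hamida. Description explicite du régulateur de Borel. *C. R. Acad. Sci. Paris Sér. I* 330 (2000), 169–172.
14. A. Hatcher. *Algebraic Topology.* Cambridge University Press, 2002.
15. M. Krčál, J. Matoušek and F. Sergeraert. Polynomial-time homology for simplicial Eilenberg–MacLane spaces. *Found. Comput. Math.* 13 (2013), 935–963.
16. H. W. Lenstra, Jr. Algorithms in algebraic number theory. *Bull. Amer. Math. Soc.* 26 (1992), 211–244.
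17. M. F. Lim and C. Qin. On even K-groups of rings of integers of real abelian fields. arXiv:2509.13796.
18. J. P. May. *Simplicial Objects in Algebraic Topology.* Van Nostrand, 1967.
19. D. Micciancio and P. Voulgaris. A deterministic single exponential time algorithm for most lattice problems based on Voronoi cell computations. *SIAM J. Comput.* 42 (2013), 1364–1391.
20. R. Schoof. Computing Arakelov class groups. In *Algorithmic Number Theory*, MSRI Publ. 44, 2008, 447–495.
21. A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.
22. L. Solomon. Zeta functions and integral representation theory. *Adv. Math.* 26 (1977), 306–326.
23. C. Soulé. A bound for the torsion in the K-theory of algebraic integers. *Doc. Math.*, Extra Volume Kato (2003), 761–788.
24. W. van der Kallen. Homology stability for linear groups. *Invent. Math.* 60 (1980), 269–295.
25. C. Weibel. *The K-book.* American Mathematical Society, 2013.
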